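\documentclass[aps,prl,floatfix,reprint]{revtex4-1}

\usepackage{amsmath,amssymb}

\begin{document}
\title{Optimal Synodyne Detection and Broadband Force Measurement Beyond the Standard Quantum Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The light leaving a steadily pumped optomechanical cavity carries a record of the back-action it has exerted. Synodyne detection uses a two-tone local oscillator to subtract this back-action from one component of a force, but only within about a mechanical linewidth. We determine the best local-oscillator waveform for any set of force components, and with it the noise limit of homodyne receivers that do not store light. For a band of one force quadrature acting on a high-$Q$ oscillator, the optimal waveform is the geometric mean of two two-tone fields. Every two-tone local oscillator has a noise floor that no pump power removes. In contrast, the optimal added noise with lossless detection falls as $(\sqrt{\pi}/6)\beta^{3/2}K^{-1/2}$, where $\beta$ is the rms bandwidth in mechanical half-widths and $K$ is an effective cooperativity. A simple gated waveform attains this law with one detector and no filter cavity, at any sideband resolution. We prove that no waveform or data processing improves the exponent of $K$, and that the two force quadratures obey a tight, bandwidth-dependent uncertainty relation.
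\end{abstract}
\maketitle

A continuous position measurement disturbs the object it monitors, and the balance between this back-action and the measurement imprecision sets the standard quantum limit (SQL) to force detection~\cite{RMP}. One may pass this limit by modulating the pump~\cite{strobo,twotone}, by reflecting the output light from filter cavities~\cite{kimble}, or by modulating the local oscillator (LO) of a homodyne receiver~\cite{VZ}. The last option is attractive because it leaves the sensor untouched and adds no lossy element to the signal path.

At the resonance of a mechanical oscillator, the correlations between amplitude (AM) and phase (PM) fluctuations of the output light are complex, and a static LO cannot use them~\cite{kampel}. Buchmann \emph{et al.}~\cite{buchmann} showed that a two-tone LO reveals this complex squeezing and removes back-action from one force component. Such correlations have since been observed~\cite{ockeloen}. The cancellation in this \emph{synodyne detection} is narrowband. Reference~\cite{buchmann} left open whether the detector is optimal, whether it can be adapted to forces off resonance, and whether other waveforms extend its bandwidth.

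Later work reaches a broad band by placing resonators in the signal path, which separate the two mechanical sidebands~\cite{VNM} or match the receiver to the squeezed mode~\cite{dioum}. For the two temporal phases of a signal at one frequency, the ultimate (Holevo) bound is known, together with narrowband receivers that attain it~\cite{gardner,ding}. Ding \emph{et al.}~\cite{ding}, who weight the two phases equally, report that additional LO tones bring no broadband advantage. An LO waveform can also be matched to one known force profile~\cite{VZ,khalili}, or to a sequence of short slices from which a band-limited force is reconstructed~\cite{DSVM,SVM}. To our knowledge, the best LO waveform for several overlapping force components has not been found.

In this letter we solve that problem. We reduce the optimization over all waveforms, periodic or not, to a concave maximization whose solution gives the LO explicitly. For one force quadrature the result removes the bandwidth limit of synodyne detection: any band narrow compared with the mechanical frequency can be measured with added noise that tends to zero with growing pump power. The matching lower bounds show how much sensitivity is lost by doing without filter cavities.

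Consider the system of Ref.~\cite{buchmann}: a one-sided cavity of linewidth $\kappa$, pumped on resonance and coupled with strength $G$ to an oscillator of frequency $\omega_m$, damping rate $\gamma_m$ and thermal occupation $\bar\nu$. For Fourier components $\propto e^{i\omega t}$, its output is
\begin{subequations}\label{io}
\begin{align}
\tilde X^{\rm out}_{\rm AM}&=\tilde X^{\rm in}_{\rm AM},\\
\tilde X^{\rm out}_{\rm PM}&=\tilde X^{\rm in}_{\rm PM}+\chi_{BA}\tilde X^{\rm in}_{\rm AM}+T\,(\tilde F+\tilde F_{\rm th}),
\end{align}
\end{subequations}
where
\begin{equation}
\chi_{BA}=\frac{G^2\kappa\omega_m\chi_m}{\kappa^2/4+\omega^2},\qquad
T=\frac{G\sqrt{2\kappa\gamma_m}\,\omega_m\chi_m}{\kappa/2+i\omega},
\end{equation}
and $\chi_m^{-1}=(\gamma_m/2+i\omega)^2+\omega_m^2$. The optical inputs are vacuum noise of spectral density $1/2$. The force $F$ is normalized so that the thermal force has spectral density $(\bar\nu+\frac12)(\gamma_m^2/4+\omega^2+\omega_m^2)/2\omega_m^2$, which is $\bar\nu+\frac12$ near resonance. We write $Q=\omega_m/\gamma_m$ and
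\begin{equation}
K=\frac{G^2\kappa}{\gamma_m(\kappa^2/4+\omega_m^2)}=\frac{2C_{OM}}{1+4\omega_m^2/\kappa^2},
\end{equation}
with $C_{OM}=2G^2/\kappa\gamma_m$ the optomechanical cooperativity. Detection is lossless until stated otherwise.

We call a receiver \emph{memoryless} if it divides the beam among homodyne detectors with power fractions $r_k(t)$ and LO phases $\theta_k(t)$, all of which are arbitrary predetermined functions of time. The records $y_k(t)$ may be stored and processed at will. This class includes homodyne, heterodyne and synodyne detection with any number of tones. An overbar denotes the average over $k$ with weights $r_k$, and can be ignored for a single detector.

The task is to estimate $M$ components $\int e_j(t)F(t)\,dt$ without bias. We assume only that $F$ and the profiles $e_j$ lie in the band $|\omega|<2\omega_m$, and we write $\Pi$ for the projector onto that band. The records are Gaussian with a covariance independent of $F$, so the best unbiased estimators are linear. Collecting the $M$ components into vectors, they read $\sum_k\int\sqrt{r_k}\,w_k(t)y_k(t)\,dt$. They weight the PM and AM quadratures with
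\begin{equation}
g=\overline{w\sin\theta},\qquad h=\overline{w\cos\theta},
\end{equation}
respectively. Let $\mathsf T$ denote the transpose of a filter, which conjugates its transfer function. By Eq.~(\ref{io}), the absence of bias fixes the in-band part of $g$, and hence also the weight $z$ with which in-band back-action enters:
\begin{equation}\label{constraint}
\Pi g=g_0\equiv(T^{\mathsf T})^{-1}e,\qquad z=\chi_{BA}^{\mathsf T}\,g_0 .
\end{equation}

The sum of the $M$ variances contains the in-band thermal noise, which is the same for every receiver. The remainder is the \emph{added noise}. With $(\cdot,\cdot)$ and $\|\cdot\|$ the $L^2$ inner product and norm, it equals
\begin{equation}\label{A}
A=\tfrac12\int\overline{|w|^2}\,dt+(h,z)+\tfrac12\|z\|^2
\end{equation}
up to a factor between $1-\epsilon$ and $1+\epsilon$. Here
\begin{equation}\label{eps}
\epsilon=\frac{K}{3Q}+\frac{K^2}{9Q^2}+\frac{5(2\bar\nu+1)K}{9Q^2}
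\end{equation}
accounts for mechanical motion outside the band, uniformly over all receivers (Supplement~A). For a single detector, $A=\frac12\|g\|^2+\frac12\|h+z\|^2$ is the sum of shot noise and unaccounted back-action. Full accounting requires $h=-z$. The obstacle is that one LO phase must serve all $M$ components, so that the vectors $g(t)$ and $h(t)$ are parallel at each instant.

To find the best compromise, take any real vector function $p=\Pi p$ and set $v=p\sin\theta-z\cos\theta$. Since $(p,g)=(p,g_0)$, completing the square in Eq.~(\ref{A}) gives
\begin{equation}\label{square}
A=(p,g_0)+\tfrac12\|z\|^2+\tfrac12\int\Big[\overline{|w-v|^2}-\overline{|v|^2}\Big]dt .
\end{equation}
The LO phase enters $|v|^2$ through
\begin{align}
|v|^2&=\tfrac12\left[|p|^2+|z|^2+{\rm Re}\,(Pe^{-2i\theta})\right],\\
P(t)&=\sum_{j=1}^M\left[z_j(t)-ip_j(t)\right]^2 .
\end{align}
Its maximum over $\theta$ is $\Lambda=\frac12(|p|^2+|z|^2+|P|)$, the larger eigenvalue of the Gram matrix of $p(t)$ and $z(t)$. Every memoryless receiver therefore obeys
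\begin{equation}\label{D}
A\geq D[p]\equiv\int\left[p\cdot g_0-\tfrac12\left(\Lambda-|z|^2\right)\right]dt .
\end{equation}
Our general result is that the best of these bounds is attained:
\begin{equation}\label{duality}
\min A=\max_{p=\Pi p}D[p],\qquad \alpha(t)\propto\sqrt{P(t)} .
\end{equation}
Here $\alpha=|\alpha|e^{i\theta}$ is the LO amplitude of a single detector, and $P$ is evaluated at the maximizer.

To prove this, note that $\Lambda$ is a maximum of convex functions of $p$ and that $\Lambda\geq|p|^2$. Thus $D$ is continuous and concave, and tends to $-\infty$ with $\|p\|$, so it has a maximizer. The corresponding $P$ is band-limited and hence analytic. Unless it vanishes identically, its zeros are isolated. Then $\Lambda$ has the gradient $2v\sin\theta$ with respect to $p$ at almost every time, with $\theta=\frac12\arg P$. By dominated convergence, stationarity of $D$ reads $\Pi(v\sin\theta)=g_0$. The choice $w=v$ is therefore unbiased, and Eq.~(\ref{square}) gives $A=D[p]$. In the exceptional case $P\equiv0$, two detectors attain the bound (Supplement~B). The argument does not use the form of $\chi_m$ or the value of $\kappa/\omega_m$.

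Now we turn to broadband measurement of one force quadrature. We take $Q\to\infty$ at fixed $K$, $\bar\nu$, $\kappa/\omega_m$ and bandwidth (Supplement~C), and measure time in units of $2/\gamma_m$. At detuning $x=\omega-\omega_m$ one then has $\chi_{BA}=-iK/(1+ix)$ and $T=\sqrt{2K}e^{i\psi}/(1+ix)$, with $\psi$ a constant. Let $\phi=\omega_mt$. For profiles $e=\sqrt2\,u(t)\cos(\phi-\psi)$ with slow real envelopes $u$, Eq.~(\ref{constraint}) gives
\begin{equation}\label{gz}
g_0=K^{-1/2}(u-\dot u)\cos\phi,\qquad z=-\sqrt K\,u\sin\phi .
\end{equation}

A band is described by frequencies $x_l$ with weights $q_l$ that sum to one. We choose $u=\rho(t)\,n(t)$, where the vector $n$ collects the pairs $\sqrt{q_l}\,(\cos x_lt,\sin x_lt)$ and $\rho$ is an arbitrarily long, band-limited taper of unit norm. Then $A$ is the weighted mean $N$ of the added-noise spectrum. The vector $n$ has unit length, and $\dot n=-\beta m$, where $m$ is a unit vector orthogonal to $n$ and
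\begin{equation}
\beta^2=\sum_lq_lx_l^2
\end{equation}
is the mean-square bandwidth. A static PM measurement gives $N=(1+\beta^2)/4K+K/4$, so the SQL for the band is $N_{\rm SQL}=\frac12\sqrt{1+\beta^2}$.

Inserting $p=\sqrt K\rho\,(\lambda n+\mu m)\cos\phi$ into Eq.~(\ref{D}) yields $P=K\rho^2\alpha^2$, with
\begin{equation}\label{LO}
\alpha^2=[\sin\phi+(i\lambda+\mu)\cos\phi]\,[\sin\phi+(i\lambda-\mu)\cos\phi].
\end{equation}
This two-parameter family contains the optimum. With $\langle\cdot\rangle$ the average over $\phi$, the smallest added noise of any memoryless receiver is
\begin{equation}\label{Nopt}
N_{\rm opt}=\max_{\lambda,\mu}\left[\frac{\lambda+\beta\mu}{2}+\frac K8\left(1-\lambda^2-\mu^2-2\langle|\alpha|^2\rangle\right)\right].
\end{equation}
The bracket is $D[p]$, so it remains to check attainment. For a periodic LO define
\begin{align}\label{abc}
a&=2\langle\sin^2\!\theta\cos^2\!\phi\rangle,\qquad b=2\langle\sin^2\!\theta\sin^2\!\phi\rangle,\nonumber\\
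c&=2\langle\sin\theta\cos\theta\sin\phi\cos\phi\rangle .
\end{align}
The phase of Eq.~(\ref{LO}) is odd and $\pi$-periodic in $\phi$, modulo $\pi$. Hence $v\sin\theta$ contains only the harmonics $\cos\phi,\cos3\phi,\dots$, and
\begin{equation}
\Pi(v\sin\theta)=\sqrt K\rho\,[(a\lambda+c)n+a\mu m]\cos\phi .
\end{equation}
The stationarity conditions of Eq.~(\ref{Nopt}) are $K(a\lambda+c)=1$ and $Ka\mu=\beta$. They make this expression equal to $g_0$, so $w=v$ is unbiased and attains the bound.

The optimal LO is thus the geometric mean of two two-tone fields, and it depends on the band only through $\beta$. For $\beta=0$ the maximum lies at $\mu=0$, $\lambda=1/K$. This returns the two-tone LO of Ref.~\cite{buchmann}, with $N=1/4K$. For $\beta>0$ the two factors differ, and the LO has infinitely many tones.

A simpler waveform is nearly as good. Let $\Theta(t)=1$ during the gates $|\phi|<\phi_0$ (mod $\pi$) and $\Theta=0$ otherwise. In \emph{gated synodyne detection} we set
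\begin{equation}\label{gated}
\theta=\frac\pi2\ \ \text{in the gates},\qquad\tan\theta=\frac{\cot\phi}{K}\ \ \text{elsewhere}.
\end{equation}
Define
\begin{equation}
a_0=2\langle\Theta\cos^2\!\phi\rangle,\qquad b_0=2\langle\Theta\sin^2\!\phi\rangle,
\end{equation}
which equal $(2\phi_0\pm\sin2\phi_0)/\pi$, respectively. For every envelope $u$, the weights
\begin{equation}
g=\frac{u-\Theta\dot u/a_0}{\sqrt K}\cos\phi,\qquad h=\sqrt K(1-\Theta)u\sin\phi
\end{equation}
are compatible with Eq.~(\ref{gated}) and satisfy $\Pi g=g_0$. Using $\int u\cdot\dot u\,dt=0$ in Eq.~(\ref{A}), we obtain the added-noise spectrum
\begin{equation}\label{spectrum}
N(x)=\frac1{4K}+\frac{x^2}{4a_0K}+\frac{b_0K}{4}.
\end{equation}

The mechanism is that of stroboscopic measurement~\cite{strobo}, moved from the pump to the receiver. Radiation pressure drives the measured mechanical quadrature in proportion to $\sin\phi$. The receiver reads the motion while this factor is small, and spends the rest of the cycle recording the back-action. The reading rate scales as $a_0\propto\phi_0$, while the unrecorded back-action scales as $b_0\propto\phi_0^3$. Neither depends on $x$.

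To compare with the optimum, put $\lambda=0$ and $\mu=\tan\phi_0$ in Eq.~(\ref{Nopt}). Then $\Lambda-|z|^2=K\rho^2\Theta\,(\mu^2\cos^2\!\phi-\sin^2\!\phi)$, so that $D=\beta\mu/2-K(\mu^2a_0-b_0)/4$. Choose the unique $\phi_0\in(0,\pi/2)$ with $Ka_0\tan\phi_0=\beta$. This gives $D=S$, where
\begin{equation}\label{S}
S(K,\beta)=\frac{\beta^2}{4a_0K}+\frac{b_0K}{4}.
\end{equation}
The same $\phi_0$ minimizes the right-hand side of Eq.~(\ref{S}). Averaging Eq.~(\ref{spectrum}) over the band, we find for all $K,\beta>0$
\begin{equation}\label{sandwich}
S\leq N_{\rm opt}\leq N_{\rm gated}=S+\frac1{4K}.
\end{equation}
For $K\gg\beta$ we have $\phi_0\simeq\sqrt{\pi\beta/4K}$ and $S\simeq\beta\phi_0/3$. At fixed $\beta$ and large $K$, therefore,
\begin{equation}\label{law}
N_{\rm opt}=\frac{\sqrt\pi}{6}\,\frac{\beta^{3/2}}{\sqrt K}+O(K^{-1}).
\end{equation}

The same law holds for a band centered at a detuning $x_s$ from resonance. With $\phi=(\omega_m+x_s)t$, the only change in Eq.~(\ref{gz}) is an extra term $K^{-1/2}x_su\sin\phi$ in $g_0$. We add this term to $g$, which replaces $\cot\phi$ by $\cot\phi+x_s$ in Eq.~(\ref{gated}). The extra term is orthogonal to $m$ and leaves the lower bound $S$ unchanged. Equation~(\ref{sandwich}) thus holds with $1/4K$ replaced by $(1+x_s^2)/4K$.

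No two-tone LO at $\pm\omega_m$ can match Eq.~(\ref{law}), even if all harmonics of its photocurrent are used. Keeping $\theta(t)$ fixed in Eq.~(\ref{square}) and maximizing over $\lambda$ and $\mu$ gives
\begin{align}
N&\geq\frac{(1-cK)^2+\beta^2}{4aK}+\frac{bK}{4}\nonumber\\
&\geq\frac{\sqrt{(1+\beta^2)(ab+c^2)}-c}{2a}.
\end{align}
Expand $e^{2i\theta}=\sum_k\sigma_ke^{2ik\phi}$. Equation~(\ref{abc}) gives $a-b=-\frac12{\rm Re}(\sigma_1+\sigma_{-1})$ and $2c=\frac12{\rm Re}(\sigma_1-\sigma_{-1})$. For two tones, $e^{2i\theta}=\alpha/\alpha^*$ is either constant or a M\"obius function of $e^{2i\phi}$, so one of $\sigma_{\pm1}$ vanishes. Hence $2|c|=|a-b|$ and $\sqrt{ab+c^2}=(a+b)/2$, which is at least $|c|$ and at least $a/2$. At every pump power,
\begin{equation}\label{floor}
N_{\rm two\text{-}tone}\geq\tfrac14\left(\sqrt{1+\beta^2}-1\right).
\end{equation}

A two-tone LO can therefore keep $N$ below the resonant SQL of $1/2$ only for $\beta<\sqrt8$. The gated LO does so up to $\beta\simeq(9K/\pi)^{1/3}$. As an example, take $\beta=10$. The SQL is $5.0$, and no two-tone LO goes below $2.26$. At $K=10^4$ the gated LO gives $0.093$, with gates that occupy $1.8\%$ of the time. For $Q=10^7$ and $\bar\nu\leq Q/100$, Eq.~(\ref{eps}) gives $\epsilon<4\times10^{-4}$.

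One might hope to beat Eq.~(\ref{law}) when the force is known to contain only the components of interest. The estimators may then respond to other components, as sampling schemes do~\cite{DSVM,SVM}. This freedom may lower the coefficient, but it cannot change the exponent. In Supplement~D we prove that, already for two band-limited profiles, the noise above the thermal level is bounded below by a constant times $K^{-1/2}$.

A receiver with optical memory can do better. The weights $g=g_0$ and $h=-z$ of Eq.~(\ref{gz}) define commuting observables, which are accessible once the sidebands are separated, as in Ref.~\cite{VNM}. They give the quantum Cram\'er-Rao bound~\cite{TWC} $N=(1+\beta^2)/4K$. The gap between $K^{-1/2}$ and $K^{-1}$ is thus the unavoidable price of a memoryless receiver.

The gain in one quadrature is paid for in the other. Let $N_c$ and $N_s$ be the added noise of the two force quadratures over the same band. The second is described by Eq.~(\ref{gz}) with $\phi\to\phi-\pi/2$. Scale the two sets of profiles by $\sqrt{W_c}$ and $\sqrt{W_s}$, let $d=(n+\beta m)/\sqrt{1+\beta^2}$, and choose
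\begin{equation}
p=\sqrt K\rho\,\big(\sqrt{W_s}\,d\cos\phi,\ \sqrt{W_c}\,d\sin\phi\big).
\end{equation}
Then $|p|=|z|$ and $p\cdot z=0$, so $\Lambda=|z|^2$. Equation~(\ref{D}) becomes $W_cN_c+W_sN_s\geq\sqrt{W_cW_s(1+\beta^2)}$. Since the weights are arbitrary,
\begin{equation}\label{product}
N_cN_s\geq\tfrac14(1+\beta^2)=N_{\rm SQL}^2 .
\end{equation}

This relation is tight. Use the square wave $\theta=\pi\Theta/2$, with $h=-(1-\Theta)z$, and with $g=\Theta g_0/a_0$ and $g=\Theta g_0/b_0$ for the two quadratures. It gives
\begin{equation}\label{squarewave}
N_c=\frac{1+\beta^2}{4a_0K}+\frac{b_0K}4,\qquad N_s=\frac{1+\beta^2}{4b_0K}+\frac{a_0K}4,
\end{equation}
which saturate Eq.~(\ref{product}) when $K^2a_0b_0=1+\beta^2$. The dissipative limit for general nonstationary meters~\cite{KZ,khalili} requires only $N_cN_s\geq1/4$. For memoryless receivers, Eq.~(\ref{product}) strengthens it by the factor $1+\beta^2$. It also shows that LO modulation cannot beat the SQL of this band when the quadratures are weighted equally, in line with the finding of Ref.~\cite{ding}.

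Finally, we include a detection efficiency $\eta$. After rescaling the weights by $\eta^{-1/2}$, the only change in Eq.~(\ref{A}) is that its first term is divided by $\eta$. Substituting $w\to\sqrt\eta\,w$ restores the lossless problem, with $g_0\to g_0/\sqrt\eta$, $z\to\sqrt\eta\,z$ and an additional term $(1-\eta)\|z\|^2/2$. Hence
\begin{equation}\label{loss}
N_{\rm opt}(K,\beta;\eta)=N_{\rm opt}(\eta K,\beta;1)+\tfrac14(1-\eta)K .
\end{equation}
Loss therefore ends the decrease in Eq.~(\ref{law}) at a finite power. Equations~(\ref{S}) and (\ref{squarewave}) show that $S\leq N_{\rm opt}\leq(1+\beta^{-2})S$ in the lossless case, so the square wave becomes optimal for wide bands. Minimizing over $K$, we obtain
\begin{equation}
\lim_{\beta\to\infty}\frac{\min_KN_{\rm opt}}{N_{\rm SQL}}=\inf_{\phi_0}\sqrt{\frac{1-\eta+\eta b_0}{\eta a_0}}.
\end{equation}
Since $a_0-b_0$ has the maximum $2/\pi$, this ratio is below one exactly when $\eta>\pi/(\pi+2)\approx0.61$. For $\eta=0.9$, the choice $\phi_0=0.5$ gives about $0.53$.

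To summarize, we have found the optimal LO waveform for measuring an arbitrary set of force components with a steadily pumped optomechanical sensor. Two tones are optimal for a single resonant component, but leave a noise floor over any finite band. Gating the LO removes the floor, on or near resonance and at any sideband resolution, and comes within $1/4K$ of the best memoryless receiver for a resonant band.

Our bounds assume vacuum input and a predetermined LO, and they do not cover adaptive or photon-counting receivers. We have kept a single mechanical mode. In practice the detector must resolve the gates, and higher modes near odd multiples of $\omega_m$ would add noise. Equation~(\ref{duality}) applies unchanged to any sensor of the form~(\ref{io}) whose output is close to vacuum outside some band. It may therefore be used to design waveforms for multimode oscillators, or for banks of transient signals in free-mass interferometers.

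\section*{Supplemental Material}

\emph{A. Added noise.}
Let $\mathcal C(\omega)$ be the symmetrized covariance matrix of the output quadratures, and let $f=(h,g)$. The beam splitters map vacuum to vacuum, so the total variance is
\begin{equation}
\tfrac12\int\overline{|w|^2}\,dt+\big(f,(\mathcal C-\tfrac12)f\big).
\end{equation}
The second term splits by frequency. By Eq.~(\ref{io}), its in-band part is $(h,z)+\frac12\|z\|^2$ plus the in-band thermal noise.

Outside the band, $|\chi_m|\leq1/3\omega_m^2$, so $|\chi_{BA}|\leq K/3Q$. The thermal contribution to $\mathcal C_{22}$ is at most
\begin{equation}
(\bar\nu+\tfrac12)\frac{K\gamma_m^2}{2}\sum_\pm\frac1{(\omega\pm\omega_m)^2}\leq(\bar\nu+\tfrac12)\frac{5K}{9Q^2}.
\end{equation}
Thus the matrix $2\mathcal C-1$ has norm at most $\epsilon$ there, and the out-of-band part is at most $\frac\epsilon2\|(1-\Pi)f\|^2$ in magnitude. Because $\overline{|w|^2}\geq|g|^2+|h|^2$ and $z=\Pi z$,
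\begin{equation}\label{Alow}
A\geq\tfrac12\|g\|^2+\tfrac12\|h+z\|^2\geq\tfrac12\|(1-\Pi)f\|^2 .
\end{equation}
The out-of-band part is therefore at most $\epsilon A$ in magnitude.

\emph{B. The case $P\equiv0$.}
A band-limited variation $\delta p$ changes $P$ to first order by $\delta P=-2i(z-ip)\cdot\delta p$. If $P\equiv0$ at the maximizer, then
\begin{equation}
(\delta p,g_0-\tfrac12p)\leq\tfrac14\int|\delta P|\,dt
\end{equation}
for all $\delta p$. By the Hahn-Banach theorem, there is a function $\sigma(t)$ with $|\sigma|\leq1$ such that the left side equals $\frac14{\rm Re}\int\sigma^*\delta P\,dt$.

Use two detectors with phases $\frac12\arg\sigma$ and $\frac12\arg\sigma+\frac\pi2$ and fractions $(1\pm|\sigma|)/2$. Then $\overline{e^{2i\theta}}=\sigma$, the usual parameter of a general diffusive measurement~\cite{WD}. Varying $\frac12\overline{|v|^2}$ at fixed $\theta_k$ gives
\begin{equation}
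\delta p\cdot\overline{v\sin\theta}=\tfrac12p\cdot\delta p+\tfrac14{\rm Re}(\sigma^*\delta P).
\end{equation}
Hence $\Pi\,\overline{v\sin\theta}=g_0$, and $w=v$ is unbiased. Since $\overline{|v|^2}=\Lambda$ when $P=0$, Eq.~(\ref{square}) gives $A=D[p]$.

\emph{C. The high-$Q$ limit.}
As $Q\to\infty$ we have $\epsilon\to0$. As the taper also grows long, the exact $g_0$ and $z$ differ from the forms used in the text by terms that vanish in $L^2$. The lower bounds carry over because $D[p]$ is continuous in $g_0$ and $z$. Replacing a $\pi$-periodic function of $\phi$ by its average is exact when it multiplies a product of envelopes with bandwidth below $2\omega_m$.

For the upper bounds, exact unbiasedness is restored by adding $\delta p\sin\theta$ to $w$, with a narrowband $\delta p$. The map $\delta p\mapsto\Pi(\delta p\sin^2\!\theta)$ acts on the cosine and sine envelopes as the matrix
\begin{equation}
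2\left\langle\sin^2\!\theta\begin{pmatrix}\cos^2\!\phi&\sin\phi\cos\phi\\ \sin\phi\cos\phi&\sin^2\!\phi\end{pmatrix}\right\rangle .
\end{equation}
This matrix is positive definite for each waveform used, so the correction vanishes in the limit.

\emph{D. The exponent for a force of known form.}
Let $u=(u_1,u_2)$ be orthonormal band-limited envelopes. Require unbiasedness only for forces in the span of the two corresponding profiles. Let $E(K)$ be the lower limit, as $Q\to\infty$, of the smallest sum of the two variances minus $2(\bar\nu+\frac12)$. We show that $\liminf_{K\to\infty}\sqrt K\,E(K)>0$.

First fix $K$ and take a minimizing sequence with $Q\to\infty$. Equation~(\ref{D}) applies to each member with its own $g_0=\Pi g$. By Eq.~(\ref{Alow}), the cosine and sine envelopes of $g_0$ are bounded in $L^2$, so a subsequence converges weakly. The Lorentzian forms of $\chi_{BA}$ and $T$ hold uniformly on $0<\omega<2\omega_m$ in this limit. The envelopes of $z$ therefore converge weakly, and strongly on bounded intervals. The limits can be written as
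\begin{align}
g_0&=K^{-1/2}[(U-\dot U)\cos\phi+(V-\dot V)\sin\phi],\nonumber\\
z&=-\sqrt K\,(U\sin\phi-V\cos\phi),
\end{align}
with $U,V\in H^1(\mathbb R;\mathbb R^2)$.

Because $0\leq\Lambda-|z|^2\leq|p|^2$, Eq.~(\ref{D}) survives the limit for every $p$ with square-integrable envelopes, with its integrand averaged over $\phi$. Unbiasedness gives $\int U_ju_k\,dt=\delta_{jk}$. By weak lower semicontinuity, the thermal variance is at least $(\bar\nu+\frac12)(\|U\|^2+\|V\|^2)$. Thus
\begin{equation}\label{E}
E\geq\tfrac12\left(\|U-u\|^2+\|V\|^2\right)+\sup_pD[p].
\end{equation}
Suppose that $E=o(K^{-1/2})$ along a sequence $K\to\infty$. We reach a contradiction with three choices of $p$.

(i) The choice $p=g_0$ gives $D\geq\frac12\|g_0\|^2\geq(\|\dot U\|^2+\|\dot V\|^2)/4K$. Hence $\|\dot U\|$ and $\|\dot V\|$ are $o(K^{1/4})$, while $\|U-u\|$ and $\|V\|$ are $o(K^{-1/4})$. The inequality $\|f\|_\infty^2\leq\|f\|\|\dot f\|$ shows that $U\to u$ and $V\to0$ uniformly.

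(ii) Let $J$ be the rotation by $\pi/2$ in $\mathbb R^2$. Write $U\wedge V=(JU)\cdot V$, and call this function $W$. For $p=\pm Jz$, with a sign that depends on the slow time, we have $\Lambda=|z|^2$. Since $\langle z\wedge g_0\rangle=\frac12(\dot W-2W)$, it follows that $\|\dot W-2W\|_1\leq2E$. Integrating this first-order equation gives
\begin{equation}
\|W\|_\infty\leq2E,\qquad\|W\|_1\leq E,\qquad\|\dot W\|_1\leq4E .
\end{equation}

(iii) The functions $u_1$ and $u_2$ are analytic and linearly independent. There is thus a compact interval $I$ on which $u\neq0$ and over which the polar angle of $u$ changes by some $\Delta\neq0$. On $I$ write $V=\tau U+\xi JU$. By (i) and (ii), $\tau\to0$ and $\xi=W/|U|^2=o(K^{-1/2})$ uniformly. For a fixed number $k$, choose
\begin{equation}
p=\frac{k\,(\cos\phi+\tau\sin\phi)}{|U|^2(1+\tau^2)}\,JU
\end{equation}
on $I$, and $p=0$ elsewhere. Using $U\wedge\dot V=\dot W+\tau\,U\wedge\dot U-\xi\,U\cdot\dot U$, we find
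\begin{equation}
\langle p\cdot g_0\rangle=\frac{k}{2\sqrt K}\left[-\frac{U\wedge\dot U}{|U|^2}+\frac{\tau(W-\dot W+\xi\,U\cdot\dot U)}{|U|^2(1+\tau^2)}\right].
\end{equation}
The first term in the bracket is minus the angular velocity of $U$, and integrates to $-\Delta+o(1)$. The second integrates to $o(1)$ by (i) and (ii).

It remains to bound $\Lambda-|z|^2$. Put $y=\sin\phi-\tau\cos\phi$. On $I$ we have $|z|^2\geq K|U|^2y^2$, $|p|=O(|k|)$ and $|p\cdot z|=O(|k\xi|\sqrt K)$, with constants that depend only on $u$ and $I$. Choose a constant $c_1$ such that $|y|\geq c_1|k|/\sqrt K$ implies $|z|^2\geq2|p|^2$.

The remaining phases fill a fraction $O(|k|/\sqrt K)$ of the cycle. There we use $\Lambda-|z|^2\leq|p|^2$, which contributes $O(|k|^3/\sqrt K)$. Elsewhere, the eigenvalue equation $(\Lambda-|z|^2)(\Lambda-|p|^2)=(p\cdot z)^2$ gives
\begin{equation}
\Lambda-|z|^2\leq\frac{2(p\cdot z)^2}{|z|^2}=O\!\left(\frac{k^2\xi^2}{y^2}\right),
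\end{equation}
which contributes $O(|k|\xi^2\sqrt K)=o(K^{-1/2})$. Altogether,
\begin{equation}
\sqrt K\,D[p]\geq-\tfrac12k\Delta-O(|k|^3)-o(1).
\end{equation}
For a small $k$ of sign opposite to $\Delta$, the right side stays above a positive constant. By Eq.~(\ref{E}), this contradicts $E=o(K^{-1/2})$ and completes the proof.

\end{document}
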